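\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The number of lines in a supersolvable arrangement]
{On the number of lines in a complex supersolvable arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 52C35, 11P70}
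\keywords{supersolvable line arrangement, modular point, directions, sumsets}

\begin{abstract}
Abe and Dimca proved that a supersolvable arrangement with maximal multiplicity $m$ has $d\le 3m-3$ lines. We extend this to a sharp inequality for arbitrary line arrangements. We then consider large complex supersolvable arrangements having a second point of multiplicity at least $\varepsilon d$ or, more generally, having $\varepsilon d$ lines which avoid the modular point and lie on a curve of bounded degree in the dual plane. For these we prove that $d\le 2m+5$, unless the lines avoiding the modular point belong to two pencils. This bound is attained by exactly one infinite family, and we describe all the cases with $2m+2\le d\le 2m+5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in the complex projective plane $\PP^2$, and let $p$ be a point lying on exactly $m$ of them. We write $\A'$ for the arrangement formed by the other $n=d-m$ lines. An intersection point $p$ is {\it modular} when every intersection point of $\A'$ lies on a line of $\A$ through $p$, and arrangements with such a point are called {\it supersolvable}.

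Abe and Dimca showed in \cite[Theorem 1.1]{AD} that
\begin{equation}\label{eqAD}
d\le 3m-3
\end{equation}
when $p$ is a modular point of maximal multiplicity. Equality holds for the full monomial arrangement
$$\A(k,1,3): xyz(x^k-y^k)(z^k-x^k)(z^k-y^k)=0,$$
where $p=(0:0:1)$ and $m=k+2$. The arrangements with several modular points were classified in \cite{AD,HH}, and the conjecture on double points studied in those papers was later proved by Abe \cite{A2}.

In the dual plane, $\A'$ is a set of $n$ affine points determining at most $m$ directions. Thus \eqref{eqAD} is the complex counterpart of Sz\H onyi's bound \cite{Sz} over prime fields. For real arrangements, Ungar's theorem \cite{U} on directions gives the much stronger bound $d\le 2m+1$. It is therefore natural to ask what remains of \eqref{eqAD} when $p$ is not modular, and which complex arrangements violate Ungar's bound.

For the first question, let $L$ be any line through $p$, in $\A$ or not. If $\A'$ meets $L$ in $r_L$ distinct points, we set $\nu_L=n-r_L$. So $\nu_L>0$ exactly when $L$ contains an intersection point of $\A'$. For $\tau\ge0$ we put
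$$\Phi(\tau)=\sum_{L\ni p}\min(\nu_L,\tau).$$

\begin{thm}\label{thm1}
Let $\A$ be any line arrangement over a field $\K$ of characteristic zero, and let $p$ be any point. Let $\tau\ge1$ be an integer such that no point lies on more than $n-\tau$ lines of $\A'$.
\begin{enumerate}
\item If $\tau=1$ or $3\tau\le n-2$, then $\Phi(\tau)\ge \tau(n+3)/2$. In particular,
\begin{equation}\label{eqGen}
d\le 3m-3+\frac2\tau\sum_{L\ni p,\ L\notin\A}\min(\nu_L,\tau).
\end{equation}
\item If some line through $p$ meets $\A'$ in $r$ points, and $2(\tau+r)\le n+3$, then
$$\Phi(\tau)\ge\tau(n+3-r-\tau).$$
\end{enumerate}
\end{thm}

When $p$ is modular the sum in \eqref{eqGen} vanishes, and we get \eqref{eqAD} back. For every allowed $\tau$, equality holds in \eqref{eqGen} for all the arrangements obtained from $\A(k,1,3)$ by deleting lines through $p$. Indeed, in that case $n=2k+1$, and there are $k+2$ lines with $\nu_L>0$, each having $\nu_L=k$. The case $\tau=1$ of (2) occurs in the proof of \eqref{eqAD}, as a consequence of \cite{A1}; see also \cite{DSW}. The case $r=2$ is the characteristic zero form of Pollard's inequality \cite{Po} on popular sums.

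For the second question, we introduce the arrangements of $3k+1$ lines
$$\B(k,\alpha,\beta): z(z^k-x^k)(z^k-y^k)\bigl(z^k-(\alpha x+\beta y)^k\bigr)=0,\qquad \alpha,\beta\in\C^*.$$
When $k$ is divisible by $6$, let $\M_k$ be the supersolvable arrangement obtained from $\B(k,1,1)$ by joining $p=(0:0:1)$ to all its intersection points. We shall see that $\M_k$ has $m=3k-4$ and $d=6k-3=2m+5$. Our main result is the following.

\begin{thm}\label{thm2}
For every $\varepsilon>0$ there is an integer $d_0$ with the following property. Let $\A$ be a complex arrangement of $d\ge d_0$ lines, with a modular point $p$ of multiplicity $m$. Assume that
\begin{itemize}
\item[$(*)$] at least $\varepsilon d$ lines of $\A'$ lie on a curve of degree at most $1/\varepsilon$ in the dual plane.
\end{itemize}
If $\A'$ is not contained in the union of two pencils, then
$$d\le 2m+5,$$
and the following hold.
\begin{enumerate}
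\item If $d\ge 2m+2$, then, in suitable coordinates with $p=(0:0:1)$, the arrangement $\A'$ is obtained from some $\B(k,\alpha,\beta)$ by deleting at most three lines.
\item One has $d=2m+5$ if and only if, in such coordinates, $\A=\M_k$ for some $k$ divisible by $6$.
\end{enumerate}
\end{thm}

Condition $(*)$ holds as soon as $\A$ has a second point of multiplicity at least $\varepsilon d+1$, and this point need not be modular. Formula \eqref{eqCount} below tells exactly which triples $(k,\alpha,\beta)$ occur in (1). In dual terms, consider a large set of $n$ points in $\C^2$ with a positive proportion on a curve of bounded degree. Then it lies on two lines or determines at least $n-5$ directions, and the constant $5$ cannot be lowered.

The case of two pencils is governed by Kneser's addition theorem. This leads to a bound which depends only on the roots of unity in the ground field, and which is Ungar's bound for $w=2$.

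\begin{cor}\label{cor1}
Let $\A$ be defined over a subfield of $\C$ containing exactly $w$ roots of unity, and let $p$ be a modular point of maximal multiplicity $m$. If $(*)$ holds and $d$ is large enough in terms of $\varepsilon$, then
$$d\le 2m+w-1.$$
Over any such field, equality occurs for infinitely many $m$, with $\varepsilon=1/5$.
\end{cor}

We have not been able to remove the hypothesis $(*)$ from Theorem \ref{thm2}, and we give no explicit value for $d_0$. Claims (1) and (2) do fail for small $d$, see Remark \ref{rk1}, but we know of no exception to the inequality itself.

\begin{conj}\label{conj1}
If $p$ is a modular point of a complex line arrangement $\A$, and $\A'$ is not contained in the union of two pencils, then $d\le 2m+5$.
\end{conj}

Theorem \ref{thm1} is proved by counting the poles of a subresultant. This is close in spirit to the resultant method of Sz\H onyi and Weiner \cite{WS} in finite geometry. To find a nonzero subresultant we use a Wronskian, and the inflection argument which bounds the number of invariant lines of a vector field, see \cite{AGL}. The proof of Theorem \ref{thm2} follows the approach of Elekes \cite{E1,E3}, who related sets with few directions to affine maps and small sumsets. Theorem \ref{thm1} (2), with $\tau$ proportional to $n$, settles its hardest case.

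\section{Proof of Theorem \ref{thm1}}

We first recall an elementary fact on rational interpolation. Let $F$ be a field and let $R\in F[z]$ be monic of degree $n$. We write $[g]$ for the remainder of $g\in F[z]$ modulo $R$.

\begin{definition}
For $f\in F[z]$ and $0\le\sigma\le n$, let $H_\sigma(f)$ be the determinant of the $\sigma\times\sigma$ matrix formed by the coefficients of $z^{n-\sigma},\ldots,z^{n-1}$ in $[f],[zf],\ldots,[z^{\sigma-1}f]$, with $H_0(f)=1$. We say that $\sigma$ is {\bf normal} for $f$ if $H_\sigma(f)\ne0$. Equivalently, no $V\ne0$ satisfies $\deg V<\sigma$ and $\deg[Vf]<n-\sigma$.
\end{definition}

\begin{lem}\label{lemPade}
Let $1\le\tau\le n$, and let $V\ne0$ have the least degree among the polynomials for which $U=[Vf]$ has degree at most $n-\tau$. Then $\sigma_0=\deg V<\tau$. If $U\ne0$, then both $\sigma_0$ and $\sigma_1=n-\deg U\ge\tau$ are normal for $f$.
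\end{lem}

\proof
We impose $\tau-1$ linear conditions on $V$, so $\sigma_0<\tau$. Assume that $U\ne0$ and that $\sigma\in\{\sigma_0,\sigma_1\}$ is not normal. Take $V^*\ne0$ of degree $<\sigma$ such that $U^*=[V^*f]$ has degree $<n-\sigma$. The polynomial $UV^*-U^*V$ is divisible by $R$ and has degree $<n$, so it is zero. Hence $\deg U-\deg U^*=\deg V-\deg V^*$. This number is positive for either value of $\sigma$, contrary to the choice of $V$.
\endproof

We may assume that $\K$ is algebraically closed. Note that $n\ge3$, since $\A'$ is not a pencil. Choose coordinates such that $p=(0:0:1)$ and the line $y=0$ contains no intersection point of $\A'$. The lines of $\A'$ are then given by $z=a_ix+b_iy$, with the $a_i$ distinct. Set
$$h_i=a_it+b_i\in\K[t],\qquad R=\prod_{i=1}^n(z-h_i),$$
and let $G\in\K(t)[z]$ be the polynomial of degree $<n$ such that $G(h_i)=a_i$ for all $i$.

Fix $s\in\K$ and write $\nu_s=\nu_L$ for the line $L:x=sy$. At $t=s$ the polynomial $R$ becomes $R_s=\prod_{j=1}^{r}(z-z_j)^{e_j}$, where the $z_j$ are distinct and $r=n-\nu_s$. Let $\mathcal O$ be the local ring of $\K[t]$ at $s$. The $r$ polynomials $\prod_{h_i(s)=z_j}(z-h_i)$ are pairwise comaximal in $\mathcal O[z]$. So there is $B_s\in\mathcal O[z]$ of degree $<n$ which is congruent to $z_j$ modulo the $j$-th of them, for every $j$. Since $B_s(h_i)=h_i(s)=h_i-(t-s)a_i$, we have
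\begin{equation}\label{eqB}
B_s=z-(t-s)G.
\end{equation}
The value $f_s\in\K[z]$ of $B_s$ at $t=s$ satisfies
\begin{equation}\label{eqf}
f_s\equiv z_j \pmod{(z-z_j)^{e_j}}\qquad\text{for } j=1,\ldots,r.
\end{equation}

\begin{prop}\label{propPoles}
If $\sigma\le n-1$ is normal for $G$, then
$$\Phi(\sigma)\ge\sigma(n-\sigma)+\min(\sigma,n-\sigma-1).$$
\end{prop}

\proof
By \eqref{eqB}, the matrix of multiplication by $(t-s)G$ modulo $R$, in the basis $1,z,\ldots,z^{n-1}$, has entries in $\mathcal O$. At $t=s$ it is the matrix of multiplication by $z-f_s$ on $\K[z]/(R_s)$. By \eqref{eqf}, this has rank $\sum_j(e_j-1)=\nu_s$. Hence the minor $(t-s)^\sigma H_\sigma(G)$ vanishes at $s$ to order at least $\max(\sigma-\nu_s,0)$. In other words, $H_\sigma(G)$ has a pole of order at most $\min(\nu_s,\sigma)$ at $s$. It therefore has at most $\Phi(\sigma)$ finite poles, counted with multiplicity.

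On the other hand, evaluation at $h_1,\ldots,h_n$ gives
$$H_\sigma(G)=\pm\frac{\det(1,h_i,\ldots,h_i^{n-\sigma-1},a_i,a_ih_i,\ldots,a_ih_i^{\sigma-1})_{1\le i\le n}}{\prod_{i<j}(h_i-h_j)}.$$
The denominator has degree exactly $\binom n2$ in $t$. For $j<\min(\sigma,n-\sigma-1)$, the column $a_ih_i^j$ can be replaced by $a_ih_i^j-h_i^{j+1}/t=-b_ih_i^j/t$, which has degree at most $j-1$. So the numerator has degree at most
$$\binom{n-\sigma}2+\binom\sigma2-\min(\sigma,n-\sigma-1).$$
Thus $H_\sigma(G)$ vanishes at infinity to order at least $\sigma(n-\sigma)+\min(\sigma,n-\sigma-1)$. A nonzero rational function has as many poles as zeros, and the claim follows.
\endproof

Now we prove claim (1). Apply Lemma \ref{lemPade} to $G$ over $\K(t)$. We have $U(t,h_i)=a_iV(t,h_i)$, and differentiation in $t$ gives $U_t+a_iU_z=a_i(V_t+a_iV_z)$ at $z=h_i$. Hence all the $h_i$ are roots of
$$I=V^2U_t+UV(U_z-V_t)-U^2V_z=V^3(g_t+gg_z),\qquad\text{where } g=U/V.$$

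Suppose that $I=0$. At a pole of $g$ of order $j\ge1$ in the variable $z$, the term $gg_z$ would have order $2j+1$, and $g_t$ order at most $j+1$. So $g$ is a polynomial in $z$. Comparing degrees, we get $g=g_1z+g_0$ with $g_0,g_1\in\K(t)$. Then $(1-tg_1)a_i-g_1b_i=g_0$ whenever $V(t,h_i)\ne0$. So at least $n-\sigma_0>n-\tau$ of the points $(a_i,b_i)$ are collinear. The corresponding lines of $\A'$ are concurrent, which is excluded.

Therefore $I\ne0$, $U\ne0$ and $\deg_zI\ge n$. If $\deg U\le\sigma_0$, then $n\le3\sigma_0<3\tau\le n$, which is absurd. So $\deg U>\sigma_0$ and $n\le2\deg U+\sigma_0-1$, that is,
\begin{equation}\label{eqGap}
2\sigma_1\le n+\sigma_0-1.
\end{equation}
Put $q(\sigma)=\sigma(n+1-\sigma)$. By Proposition \ref{propPoles} and \eqref{eqGap}, we have $\Phi(\sigma_0)\ge q(\sigma_0)$ and $\Phi(\sigma_1)\ge q(\sigma_1)-\sigma_0$. The function $\Phi$ is concave and $\sigma_0<\tau\le\sigma_1$, so
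\begin{align*}
\Phi(\tau)&\ge q(\sigma_0)+(\tau-\sigma_0)(n+1-\sigma_0-\sigma_1)-\sigma_0\\
&\ge\sigma_0(n-\sigma_0)+(\tau-\sigma_0)\frac{n+3-3\sigma_0}2\\
&=\frac{\tau(n+3)}2+\frac{\sigma_0(n-3+\sigma_0-3\tau)}2.
\end{align*}
The last term is nonnegative, since either $\sigma_0=0$, or $\sigma_0\ge1$ and $3\tau\le n-2$. The lines of $\A$ through $p$ contribute at most $\tau m$ to $\Phi(\tau)$, and \eqref{eqGen} follows.

To prove claim (2), note that $r<n$, so the given line has the form $x=sy$. Apply Lemma \ref{lemPade} to $f_s$ and $R_s$ over $\K$. By \eqref{eqf}, $(z-z_j)^{e_j}$ divides $U-z_jV$. Hence the Wronskian $U'V-UV'$ is divisible by $\prod_j(z-z_j)^{e_j-1}$, which has degree $n-r$.

If the Wronskian is zero, then $U=cV$ for a constant $c$, and $(z-z_j)^{e_j}$ divides $V$ whenever $z_j\ne c$. This gives $\sigma_0\ge n-\max_je_j\ge\tau$, a contradiction. So $U\ne0$ and $n-r\le(n-\sigma_1)+\sigma_0-1$, whence
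$$\tau\le\sigma_1\le\tau+r-2\le\frac{n-1}2.$$
As $\sigma_1$ is normal for $f_s$, we have $H_{\sigma_1}(B_s)\ne0$. Since $\sigma_1<n-\sigma_1$, the term $z$ in \eqref{eqB} does not contribute to this determinant, and so $\sigma_1$ is normal for $G$. By concavity and Proposition \ref{propPoles},
$$\Phi(\tau)\ge\frac\tau{\sigma_1}\Phi(\sigma_1)\ge\tau(n+1-\sigma_1)\ge\tau(n+3-r-\tau).$$
This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

Take $p=(0:0:1)$, and let $P\subset\C^2$ be the set of the $n$ points $(a,b)$ such that the line $z=ax+by$ is in $\A'$. Concurrent lines correspond to collinear points, and coordinate changes fixing $p$ correspond to affine transformations of $\C^2$. A line $L$ through $p$ corresponds to a direction in $\C^2$, and $r_L$ is the number of lines with that direction which meet $P$. Let $D(P)$ be the set of directions of the lines joining two points of $P$. Then $|D(P)|=\Phi(1)$, and $m\ge|D(P)|$ because $p$ is modular. Thus
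\begin{equation}\label{eqDual}
d-2m\le n-|D(P)|.
\end{equation}

The values of $d$ and $m$ for $\M_k$ are computed at the end of this section. Suppose that the rest of the theorem fails for some $\varepsilon$. We get a sequence of counterexamples with $d\ge2m+2$ and $n\to\infty$. For each of them,
\begin{equation}\label{eqHyp}
|D(P)|\le n-2,\quad\text{and $P$ is not contained in two lines.}
\end{equation}
The symbols $O$, $o$ and $\gg$ refer to this sequence, and we pass to subsequences freely. In particular, each of the boundedly many cardinalities under discussion is either $\gg n$ or $o(n)$.

We need three results from incidence geometry.

\begin{thm}[\cite{RSZ}, Section 4]\label{thmInc}
Let $\Pi\subset\C^2$ be a finite Cartesian product and $\mathcal Z$ a finite multiset of curves of degree at most $C$. Assume that each curve of $\mathcal Z$ has more than $C$ points in common with at most $C$ curves of $\mathcal Z$, and that each point of $\Pi$ lies on more than $C$ common curves with at most $C$ points of $\Pi$. Then the number of incidences is $O_C(|\Pi|^{2/3}|\mathcal Z|^{2/3}+|\Pi|+|\mathcal Z|)$.
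\end{thm}

\begin{thm}[\cite{RSZ}, Section 6]\label{thmCurve}
Any $N$ points on an irreducible curve of fixed degree at least $3$ in $\C^2$ determine $\gg N^{4/3}$ directions.
\end{thm}

\begin{thm}[\cite{PRRW}]\label{thmEnergy}
Let $\Gamma$ be a finite set of invertible maps $x\mapsto\lambda x+\mu$ of $\C$, such that at most $M$ of the points $(\lambda,\mu)$ are collinear. Then the equation $\gamma_1^{-1}\gamma_2=\gamma_3^{-1}\gamma_4$ has $O(M^{1/2}|\Gamma|^{5/2}+M|\Gamma|^2)$ solutions in $\Gamma$.
\end{thm}

We also use the following standard facts on finite nonempty sets in abelian groups, see \cite{TV}, and \cite{Bi} for the last one. We call $X$ {\it structured} if $|X|\gg n$ and $|X-X|=O(n)$.
\begin{itemize}
\item[(a)] (Pl\"unnecke, Ruzsa) Among sets of size $\gg n$, the relation $|X-Y|=O(n)$ is transitive. It implies that every fixed sum of copies of $\pm X$ and $\pm Y$ has size $O(n)$.
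\item[(b)] (Kneser) One has $|X+Y|\ge|X|+|Y|-|H|$, where $H$ is the stabilizer of $X+Y$.
\item[(c)] (Freiman) If the $\Q$-span of $X-X\subset\C$ has dimension at least $2$, then $|X+X|\ge3|X|-3$.
\item[(d)] (Freiman) If $X\subset\C$ is structured, then $X\subset\pi(B)$ for a box $B=\prod_{i=1}^e\{1,\ldots,N_i\}$ with $e=O(1)$ and $|B|=O(n)$, and an affine map $\pi:\Z^e\to\C$. Moreover, for $x_i\in B$, the relation $\pi(x_1)+\pi(x_2)=\pi(x_3)+\pi(x_4)$ implies $x_1+x_2=x_3+x_4$.
\end{itemize}

The proof of the second part of the next lemma is the argument of \cite{ENR}.

\begin{lem}\label{lemRich}
\begin{enumerate}
\item If $X\subset\C$ has $O(n)$ elements and $c>0$ is fixed, then only $O(n)$ affine maps of $\C$ send at least $cn$ elements of $X$ into $X$.
\item Let $\mathbb G$ be one of the groups $\C$ and $\C^*$, and let $X,Y\subset\mathbb G$ be structured. If $Z\subset\mathbb G^2$ is an irreducible curve of bounded degree which is not a coset of a subgroup, then $|Z\cap(X\times Y)|=O(n^{2/3})$.
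\end{enumerate}
\end{lem}

\proof
For (1), apply Theorem \ref{thmInc} to $X\times X$ and the graphs of the maps.

For (2), the group $\Sigma$ of translations preserving $Z$ is finite, since $Z$ is not a coset. It is trivial if $\mathbb G=\C$. If $\mathbb G=\C^*$, the quotients of the monomials in the equation of $Z$ are trivial on $\Sigma$. They generate a group of characters of rank $2$, and hence of bounded index. So $|\Sigma|=O(1)$ in both cases.

We now write the group additively. Consider the curves $Z-g$ for $g\in X\times Y$, and the product $\Pi=(X-X)\times(Y-Y)$. The curves $Z-g$ and $Z-g'$ have $O(1)$ common points unless $g-g'\in\Sigma$. Two points $q,q'$ lie on $Z-g$ exactly when $g\in(Z-q)\cap(Z-q')$, and this leaves $O(1)$ choices for $g$ unless $q-q'\in\Sigma$. By Theorem \ref{thmInc} there are $O(n^{8/3})$ incidences. But each of the $\gg n^2$ curves contains at least $|Z\cap(X\times Y)|$ points of $\Pi$.
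\endproof

By $(*)$, some irreducible curve of bounded degree contains $\gg n$ points of $P$. By Theorem \ref{thmCurve}, it is a conic or a line.

\medskip
\noindent{\bf Case 1: an irreducible conic $C$ contains $\gg n$ points of $P$.}

After an affine transformation, $C$ is the parabola $\{(x,x^2)\}$ or the hyperbola $\{(x,x^{-1})\}$. We identify it with $\mathbb G=\C$ or $\mathbb G=\C^*$ by means of $x$. The chord through $x$ and $x'$ has slope $x+x'$, respectively $-1/(xx')$. We write this slope as $\chi(x*x')$, where $*$ is the group law and $\chi$ has degree one. The set $X=P\cap C$ satisfies $|X*X|\le2n$, so $X$ and $X*X$ are structured. For $q\notin C$, let $\psi_q(x)$ be the slope of the line joining $q$ to $x\in C$. This rational function has degree $2$, so $|\psi_q(X)|\ge|X|/2$.

Suppose that a component of the curve $\psi_q(x)=\psi_{q'}(x')$ is a coset. It is neither horizontal nor vertical. If $\mathbb G=\C$, it is the graph of an affine bijection. If $\mathbb G=\C^*$, it has the form $\{(cu^i,c'u^j)\}$ with $i,j$ coprime, and comparing degrees in $u$ gives $|i|=|j|=1$. In both cases it is the graph of an automorphism of $C$ which extends to an affine transformation $g$ of the plane. This $g$ sends each chord through $q$ to a parallel chord through $q'$. So $g(q)=q'$, and the linear part of $g$ is scalar. As $g$ preserves $C$, it is the identity or, for the hyperbola, its negative.

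Lemma \ref{lemRich} (2) now gives $|\psi_q(X)\cap\psi_{q'}(X)|=O(n^{2/3})$ whenever $q'\ne\pm q$. For $q\in P\setminus C$ the sets $\psi_q(X)$ lie in $D(P)$ and have $\gg n$ elements. Hence $|P\setminus C|=O(1)$.

The graph of $\chi^{-1}\psi_q$ is a coset only if $\mathbb G=\C^*$ and $\chi^{-1}\psi_q(x)=cx^{\pm2}$. In that case the chords through $q$ join $x$ to $-x$, so $q$ is the center of the hyperbola. If $P\setminus C$ contains any other point $q$, then $|\psi_q(X)\cap\chi(X*X)|=o(n)$. Since $|D(X)|\ge|X|-1$, we get $|D(P)|\ge\frac32n-o(n)$, which is impossible.

So $P\setminus C$ contains at most the center. Then \eqref{eqHyp} forces $C$ to be the hyperbola, with $|X|=n-1$ and $|D(X)|=|X|-1$. Thus the set $x\cdot(X\setminus\{x\})$ is the same for all $x\in X$. Taking the product of its elements, we see that $x^{|X|-2}$ is constant on $X$, which is absurd. So Case 1 does not occur.

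\medskip

From now on the line $b=0$ contains $\gg n$ points of $P$. Put $A=\{x:(x,0)\in P\}$, and call $b$ the {\it height} of the point $(a,b)$. We identify the direction of a vector $(a,b)$, $b\ne0$, with the number $a/b$. Let $S\subset\C$ be the set of non-horizontal directions in $D(P)$. A point $(a,b)\in P$ with $b\ne0$ defines the affine map
$$\gamma(x)=\frac{a-x}b,\qquad\text{with }\gamma(A)\subset S.$$
Let $\Gamma$ be the set of these maps, and put $\kappa=|\Gamma|=n-|A|$.

\medskip
\noindent{\bf Case 2: $\kappa=o(n)$.}

For an invertible affine map $g$ of $\C$, put $\|g\|=|g(A)\setminus A|$. This is subadditive under composition and unchanged by inversion. For $\gamma,\gamma'\in\Gamma$ we have $\|\gamma^{-1}\gamma'\|\le|S|-|A|\le\kappa$. By Theorem \ref{thm1} (2) with $\tau=1$ and by \eqref{eqHyp}, the set $P$ does not lie on three parallel lines. So some $g=\gamma^{-1}\gamma'$ has a linear coefficient $\lambda\ne\pm1$.

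Let $h$ be the number of nonzero heights in $P$. We claim that there is a set $T_0$ of at least $\max(2,\kappa/h)$ translations, all of norm at most $4\kappa$. If $h<\kappa$, take the maps $\gamma_0^{-1}\gamma$, where $\gamma_0$ is fixed and $\gamma_0,\gamma$ come from the most frequent nonzero height. If $h=\kappa$, take $\gamma_0,\gamma_1,\gamma_2$ coming from three non-collinear points. The maps $\gamma_0^{-1}\gamma_1$ and $\gamma_0^{-1}\gamma_2$ each have one fixed point, and these points are different. So their commutator is a nonzero translation, and together with the identity it forms $T_0$.

We regard translations as complex numbers. For any finite $T\subset\C$ with $|T|\ge2$, one of the sets $T+T$ and $T+\lambda T$ has at least $3|T|-3$ elements. Indeed, by (c) we may assume that $T-T$ generates a cyclic group $\Lambda$, and then $\lambda\Lambda\ne\Lambda$. So we can name the sets $T,\lambda T$ as $X,Y$ in such a way that $X$ meets at least two cosets of the group generated by $Y-Y$. This gives a partition of $X$ into nonempty sets $X_1,X_2$ with $X_1+Y$ and $X_2+Y$ disjoint. By (b), $|X+Y|\ge|X|+2|Y|-2$.

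Conjugation by $g$ multiplies translations by $\lambda$, and increases norms by at most $2\kappa$. By induction we get sets $T_i$ of translations of norm at most $(6\cdot2^i-2)\kappa$, with
$$|T_i|\ge3^i\Bigl(|T_0|-\frac32\Bigr)+\frac32\ge\frac{3^i\kappa}{4h}.$$
Compose them with $h$ maps $\gamma_0^{-1}\gamma$ having distinct linear coefficients. This gives at least $3^i\kappa/4$ affine maps of norm at most $6\cdot2^i\kappa$. Take the largest $i$ such that $6\cdot2^i\kappa\le n/4$. Then $i\to\infty$, and there are $\gg(3/2)^in$ maps sending at least $n/2$ elements of $A$ into $A$. This contradicts Lemma \ref{lemRich} (1), so Case 2 does not occur.

\medskip

We may now assume that $\kappa\gg n$. By the Cauchy--Schwarz inequality,
$$\sum_{\gamma,\gamma'\in\Gamma}|\gamma(A)\cap\gamma'(A)|\ge\frac{\kappa^2|A|^2}{|S|}\gg n^3.$$
So $\gg n^2$ terms of this sum are $\gg n$. For these terms $\gamma^{-1}\gamma'$ takes $O(n)$ values, by Lemma \ref{lemRich} (1). Hence the equation in Theorem \ref{thmEnergy} has $\gg n^3$ solutions, and $M\gg n$. The map $(a,b)\mapsto(-1/b,a/b)$ is projective, so a second line contains $\gg n$ points of $P$.

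Let $o$ be the intersection point of these two lines, possibly at infinity. We claim that {\it $P$ lies on a bounded number of lines through $o$.} Apart from the line $b=0$, consider the lines through $o$ which meet $P\setminus\{o\}$, and choose one $\gamma\in\Gamma$ from each. If $o$ is at infinity, the directions between our two lines form an affine image of a difference set $A-A'$ with $|A'|\gg n$. So $A$ is structured in $\C$. The maps $x\mapsto\gamma(x+y)$, for the chosen $\gamma$ and $y\in A$, are distinct, and each sends at least $|A|$ elements of $A-A$ into $S$. Lemma \ref{lemRich} (1), applied to $(A-A)\cup S$, bounds the number of chosen $\gamma$. If $o$ is finite, take it as the origin. Then $A\setminus\{0\}$ is structured in $\C^*$, and the same argument applies to the maps $x\mapsto\gamma(xy)$.

\medskip
\noindent{\bf Case 3: $o$ is at infinity.}

Here $P=\bigcup_{j=1}^rA_j\times\{b_j\}$, with $r$ fixed and all $A_j$ nonempty. We may take $b_1=0$, $b_2=1$ and $|A_1|,|A_2|\gg n$. We shall show that all the $b_j$ are rational. This excludes Case 3. Indeed, let $\iota$ be a $\Q$-linear injection of the $\Q$-span of $\bigcup_jA_j$ into $\R$. Then $(a,b)\mapsto(\iota(a),b)$ sends $P$ to a non-collinear set of $n$ real points with the same number of directions. Ungar's theorem \cite{U} gives $|D(P)|\ge n-1$, contrary to \eqref{eqHyp}.

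Replace each $A_j$ of size $o(n)$ by one of its elements, keeping the notation $A_j$. We get a set $P'$ of $n-o(n)$ points with the same heights. The numbers $\nu_s$, for $s\in D(P')$, now refer to $P'$. For any small fixed $\eta>0$, Theorem \ref{thm1} (2) applies to $P'$ with $\tau=\lceil2\eta n\rceil$, and gives
$$\sum_{s\in D(P')}\max(\tau-\nu_s,0)=\tau|D(P')|-\Phi(\tau)\le\tau(\tau+o(n)).$$
Therefore
\begin{equation}\label{eqRare}
|\{s\in D(P'):\nu_s\le\eta n\}|\le4\eta n+o(n).
\end{equation}

The directions between the lines $i<j$ form the set $S_{ij}=(A_i-A_j)/(b_i-b_j)$, which is structured or has one element. Let $\rho_{ij}(s)$ be the number of pairs in $A_i\times A_j$ giving the direction $s$, so that $\nu_s\le\sum_{i<j}\rho_{ij}(s)$. Call $(i,j)$ {\it good} if $|S_{ij}|\gg n$ and $|S_{ij}-S_{12}|=O(n)$. Let $T$ be the union of the sets $S_{ij}$ over the good pairs. By (a), $T$ is structured. If $(i,j)$ is not good, then $|S_{ij}\cap T|=o(n)$, since otherwise we could apply the transitivity in (a) through this intersection.

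Apply (d) to $T$, and let $N=N_1$ be the longest side of the box, so that $N\to\infty$.

\begin{lem}\label{lemRank}
One has $N\gg n$.
\end{lem}

\proof
Suppose that $N=o(n)$. Let $\phi:T\to\{1,\ldots,N\}$ be the first coordinate in the box. The slices $T_u=\phi^{-1}(u)$ have $O(n/N)$ elements. Given a small $\delta>0$, call a set {\it thick} if it has at least $\delta n/N$ elements. Let $u_1>u_2>\cdots$ be the indices of the thick slices. There are at least $cN$ of them, for some $c>0$ independent of $\delta$. Order $\C=\R^2$ lexicographically. We claim that if $s$ is the $l$-th largest element of $T_{u_k}$, then
\begin{equation}\label{eqRep}
\rho_{ij}(s)\le kl+\delta n\qquad\text{for every good pair }(i,j).
\end{equation}

Write $S_{ij}=X+Y$, where $X=A_i/(b_i-b_j)$ and $Y=-A_j/(b_i-b_j)$. By (d) and the identity $(x+y)+(x_0+y_0)=(x+y_0)+(x_0+y)$, there are integer valued functions $\phi'$ on $X$ and $\phi''$ on $Y$ such that $\phi(x+y)=\phi'(x)+\phi''(y)$. The set $Z=X\cap(s-Y)$ has $\rho_{ij}(s)$ elements. For $z,z'\in Z$ we have
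$$s+z-z'\in T\quad\text{and}\quad\phi(s+z-z')=u_k+\phi'(z)-\phi'(z').$$
Split $Z$ into the nonempty fibers $Z_v$ of $\phi'$, of which there are at most $N$. The set $s+Z_v-\min Z_v$ lies in $T_{u_k}$ and consists of elements $\ge s$, so $|Z_v|\le l$. If there are thick fibers, take $z_0$ in the one of least index $v_0$. For each thick $Z_v$, the set $s+Z_v-z_0$ shows that the slice of index $u_k+v-v_0\ge u_k$ is thick. So at most $k$ fibers are thick. The other fibers have at most $\delta n$ elements in all, and \eqref{eqRep} follows.

Now fix a large integer $K$ and a small $\delta_0>0$. Among the values $\delta=\delta_0K^{-1},\ldots,\delta_0K^{-K}$, choose one for which at most $N/K$ slices have their size in the interval $[\delta n/N,K\delta n/N)$. Then $|T_{u_k}|\ge\delta n/k$ for $N/K\le k\le cN$, with at most $N/K$ exceptions. So the number of elements $s$ as above with $kl\le\delta n$ is at least
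$$\sum_{3N/K\le k\le cN}\Bigl\lfloor\frac{\delta n}k\Bigr\rfloor=\delta n\log\frac{cK}3-o(n).$$
Here we used both $N\to\infty$ and $N=o(n)$. All but $o(n)$ of these elements lie in $S_{ij}$ only for good pairs, and then $\nu_s\le r^2\delta n$ by \eqref{eqRep}. So \eqref{eqRare} gives $\log(cK/3)\le4r^2$, which is false for large $K$.
\endproof

By Lemma \ref{lemRank}, the other sides of the box are bounded. So there is $g\in\C^*$ such that $T$, and hence $A_1$, meets only $O(1)$ cosets of $\Q g$. One of these cosets contains $\gg n$ elements of $A_1$. As $|A_1-A_j|\le n$ for $j\ge2$, every $A_j$ meets only $O(1)$ cosets of $\Q g$.

Let $\Q c_1,\ldots,\Q c_q$ be the distinct subspaces among $\Q b_2,\ldots,\Q b_r$. Let $P_l$ be the set of points of $P'$ with height in $\Q c_l$, so that each $P_l$ contains $A_1\times\{0\}$. Theorem \ref{thm1} (2) with $\tau=1$ gives $|D(P_l)|\ge|P_l|-r$. The non-horizontal directions of $P_l$ lie in $O(1)$ cosets of $\Q g/c_l$. Two such cosets, for different values of $l$, share at most one element. It follows that
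$$|D(P)|\ge\sum_{l=1}^q|P_l|-O(1)=n+(q-1)|A_1|-o(n).$$
Hence $q=1$. As $b_2=1$, all the heights are rational, and Case 3 does not occur.

\medskip
\noindent{\bf Case 4: $o$ is the origin of $\C^2$.}

Write $P\setminus\{0\}=\bigcup_{i=1}^rA_iv_i$, where the vectors $v_i$ are pairwise independent and the sets $A_i\subset\C^*$ have sizes $n_1\ge\cdots\ge n_r\ge1$. Here $r\ge3$ is fixed and $n_2\gg n$. Let $\chi_{ij}(x)$ be the direction of $xv_i-v_j$. The directions between the lines $i$ and $j$ form the set $D_{ij}=\chi_{ij}(A_i/A_j)$.

For $i<j$ with $n_i\gg n$, we define a structured set $X_{ij}\subset\C^*$. If $n_j\gg n$, it is $A_i/A_j$. Otherwise it is $A_i/y$ for one element $y\in A_j$. The M\"obius map $\chi_{ij}$ sends $\{\infty,0\}$ to the directions of $v_i$ and $v_j$. So the curve $\chi_{ij}(x)=\chi_{i'j'}(x')$ is not a coset when $\{i,j\}\ne\{i',j'\}$. By Lemma \ref{lemRich} (2),
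$$\sum_{i=1}^r(r-i)n_i\le\sum|X_{ij}|+o(n)\le|D(P)|+o(n)\le\sum_{i=1}^rn_i+o(n).$$
This implies $(r-2)n_1\le n_r+o(n)$. So $r=3$, and all the sets $A_i$ and $A_i/A_j$, $i\ne j$, have $n/3+o(n)$ elements.

By Kneser's theorem, the stabilizer $H_{ij}$ of $A_i/A_j$ has at least $n/3-o(n)$ elements. So $A_i/A_j$ is a single coset of $H_{ij}$. Each of $A_i$ and $A_j$ lies in a coset of $H_{ij}$ and fills more than half of it, whence $A_i/A_i=A_j/A_j=H_{ij}$. Thus the three stabilizers are equal to one group $\mu_k$ of $k$-th roots of unity. After rescaling the $v_i$ and changing coordinates, we have
$$A_i\subset\mu_k,\quad A_i/A_j=\mu_k,\quad v_1=(1,0),\quad v_2=(0,1),\quad v_3=(\alpha,\beta).$$
In other words, $\A'\subset\B(k,\alpha,\beta)$, and $P$ has the same directions as the full set $\{0\}\cup\mu_kv_1\cup\mu_kv_2\cup\mu_kv_3$.

It remains to count these directions, and the count is valid for every $k$. Each $D_{ij}$ has $k$ elements. Suppose that a direction lies in two of them, with common index $i$. The line through $v_i$ with that direction meets all three sets $\mu_kv_j$, so the direction lies in all three $D_{ij}$. Multiplying by a root of unity, we may move this line so that it passes through $v_3$. Now the points $\xi^{-1}v_1,\zeta^{-1}v_2,v_3$ are collinear exactly when
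\begin{equation}\label{eqUnit}
\alpha\xi+\beta\zeta=1.
\end{equation}
Let $e_1$ be the number of solutions $(\xi,\zeta)\in\mu_k^2$ of \eqref{eqUnit}. Then $|D_{12}\cup D_{13}\cup D_{23}|=3k-2e_1$. Moreover $e_1\le2$, since $\alpha\xi$ lies on two circles with centers $0$ and $1$.

The directions of $v_1$, $v_2$, $v_3$ belong to this union exactly when $\beta$, $\alpha$, $-\alpha/\beta$, respectively, belong to $\mu_k$. Let $e_2\le3$ be the number of these three conditions which hold. We obtain
\begin{equation}\label{eqCount}
|D(P)|=3k+3-2e_1-e_2\ge3k-4.
\end{equation}
Since $n\le3k+1$, inequality \eqref{eqDual} gives $d\le2m+5$. Also $n\ge|D(P)|+2\ge3k-2$, which is claim (1).

The equality $d=2m+5$ holds exactly when $n=3k+1$, $m=|D(P)|$, $e_1=2$ and $e_2=3$. In this case $\alpha,\beta\in\mu_k$, and rescaling $v_1$ and $v_2$ makes $\alpha=\beta=1$. The equation $\xi+\zeta=1$ has just two solutions of modulus one, and both consist of primitive sixth roots of unity. So $6$ divides $k$, and $\A=\M_k$. Conversely, $\M_k$ has $e_1=2$ and $e_2=3$, so that $m=3k-4$ and $d=6k-3$.

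Thus the arrangements in our subsequence are not counterexamples, and Theorem \ref{thm2} is proved.

\begin{rk}\label{rk1}
Let $E=\mu_6\cup\{0\}$ and $P=E\times E$. The nonzero elements of $E-E$ form the three cosets $\mu_6$, $\sqrt{-3}\,\mu_6$ and $2\mu_6$, and their quotients form seven cosets. So $|D(P)|=44$ and $n=49$. This gives a supersolvable arrangement with $m=44$ and $d=93=2m+5$. At most seven lines of $\A'$ are concurrent, so claims (1) and (2) in Theorem \ref{thm2} do require $d$ to be large.
\end{rk}

\section{Proof of Corollary \ref{cor1}}

Let $\K\subset\C$ be the given field, and choose the coordinates over $\K$, so that $P\subset\K^2$. As $w\ge2$, we may assume that $d\ge2m+2$, and then $|D(P)|\le n-2$. The arrangement $\A'$ is not a pencil, since its center would be a modular point of multiplicity $n+1>m$.

If $P$ does not lie on two lines, then Theorem \ref{thm2} (1) applies, with $k\ge(n-1)/3>6$. The three lines covering $P$ and their common point $o$ are defined over $\K$. The ratios of the vectors joining $o$ to the other points of $P$ on one of these lines fill $\mu_k$. So $\mu_k\subset\K$, and $d\le2m+5\le2m+w-1$.

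Suppose now that $P$ lies on two lines. They are not parallel, by Theorem \ref{thm1} (2). Taking their common point as the origin, write $P\setminus\{0\}=A_1v_1\cup A_2v_2$. If one of the $A_i$ had a single element, we would have $|D(P)|\ge n-1$. So each has at least two elements. Both lines are then defined over $\K$, and we may take $A_1,A_2\subset\K^*$. The stabilizer of $A_1/A_2$ is a finite subgroup of $\K^*$, and Kneser's theorem gives
$$m\ge|D(P)|=|A_1/A_2|+2\ge(n-1)-w+2.$$
This is the required inequality.

Finally, let $P$ consist of the origin and the sets $A_1v_1$, $A_2v_2$, with
$$A_1=A_2=\mu_w\cdot\{1,2,4,\ldots,2^{j-1}\}.$$
Take through $p$ only the lines corresponding to $D(P)$. Then $n=2wj+1$ and $m=w(2j-1)+2$, so $d=2m+w-1$. The point $p$ has maximal multiplicity. Moreover $wj+1\ge d/5$ lines of $\A'$ are concurrent, so $(*)$ holds with $\varepsilon=1/5$.

\end{document}
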